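\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Recovering Cooperation without Public Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite community whose members are matched randomly and anonymously to play the Prisoner's Dilemma. Contagious punishments can sustain cooperation in such a community, but a single defection then does permanent damage. Ellison (1994) ended the punishments with a public random signal, and left open whether global stability is attainable without one. We show that it is, in every Prisoner's Dilemma and every sufficiently large community of patient players. We construct a symmetric sequential equilibrium in pure strategies in which everyone always cooperates, and in which play returns to permanent cooperation, with probability one, after any history. The players coordinate by the calendar alone.

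\medskip
\noindent\textbf{JEL Classification:} C72, C73, D83. \textbf{Keywords:} Community enforcement; anonymous random matching; Prisoner's Dilemma; contagion; global stability.
\end{abstract}

\section{Introduction}

Alice trades in a market in which she meets a stranger every day. One day Bob cheats her. She will not recognize him if they meet again, and she cannot warn anyone. All she can do is to cheat her next partners, who will cheat theirs, until the loss of trust comes back to Bob. This prospect may be enough to keep Bob honest. But suppose that he cheated by mistake. Alice would now like the market to return to honest trade, and so would everyone else. She does not know how far the cheating has spread, or when the others mean to stop. If she stops too early, she is cheated again. If everyone is known to stop on a fixed day, then there is no reason to be honest on the day before.

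\citet{K92} showed that such contagious punishments can sustain cooperation, and pointed to their fragility. He proposed that a norm should be \emph{globally stable}: whatever has happened, payoffs should eventually return to their original level. \citet{E94} obtained a globally stable cooperative equilibrium by letting a public random signal declare an amnesty. He also sustained cooperation without the signal, but in that equilibrium part of the damage from a defection is never repaired. He left open whether global stability can be achieved without public randomization. The question matters because the model is meant to describe a community whose members observe nothing in common.

\emph{Our result is that public randomization is unnecessary in large communities.} For every Prisoner's Dilemma and every sufficiently large population, patient players have a fully cooperative equilibrium that recovers from every history.

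\paragraph{Overview of the Model}
We use the standard model of anonymous random matching. A finite population is divided at random into pairs in every period. A player sees the two actions in her own match and nothing else. There are no names, records, messages, or correlating devices.

\paragraph{Summary of Results}
Theorem \ref{thm:main} provides a symmetric sequential equilibrium in pure strategies with two properties. First, nobody ever defects on the equilibrium path. Second, after any history the time until the last defection has an exponential tail, with constants that do not depend on the history. If the gain from cheating a cooperator is at least the gain from mutual cooperation, then 22 players suffice.

The equilibrium rests on a conditional amnesty. Time is divided into blocks, and each block has a deadline. Defection is contagious within a block. At the end of the block a player returns to cooperation, unless she has taken part, after the deadline, in a match in which one side cheated the other. Thus old disputes are forgiven and recent ones are carried over.

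Two difficulties have to be overcome. The first is that a player cannot know whether someone else is carrying a dispute over. A parity argument shows that she always assigns at least a fixed positive probability to the event that nobody is. We then arrange the calendar so that the stakes soon after each amnesty are high enough for this probability to justify cooperating. The second difficulty is that high stakes tempt a punisher to hold back, in order to slow the contagion. We show that in a large community she is nearly certain, whatever she has seen, that too many others are already punishing for this to pay.

\paragraph{Structure}
Sections \ref{sec:model} and \ref{sec:concept} describe the model and the solution concept. Section \ref{sec:result} contains the construction and the main result. Section \ref{sec:lit} discusses related work, and Section \ref{sec:concl} concludes. The formal proofs are in the Appendix.

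\section{Model}\label{sec:model}

There are $N$ players, where $N$ is even. In each period $1,2,\dots$ a perfect matching of the players is drawn uniformly at random, independently of the past. Each pair plays the Prisoner's Dilemma of Table \ref{tab:pd}, in which $c$ stands for cooperation and $d$ for defection. We place no restriction on the parameters $g,l>0$.

\begin{table}[h]
\centering
\caption{The Prisoner's Dilemma}\label{tab:pd}
\medskip
\begin{tabular}{c|cc}
 & $c$ & $d$\\ \hline
$c$ & $1,\;1$ & $-l,\;1+g$\\
$d$ & $1+g,\;-l$ & $0,\;0$
\end{tabular}
\end{table}

A \emph{history} lists the matchings and actions of finitely many periods. A player's \emph{private history} lists only her own actions and those of her partners. A strategy maps private histories to (possibly mixed) actions. Players maximize their expected discounted average payoff, with a common discount factor $\delta\in(0,1)$. When we consider one player we call her Alice, and we call the other $N-1$ players her \emph{opponents}.

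\section{Solution Concept}\label{sec:concept}

We use sequential equilibrium \citep{KW82}. Each player's strategy must be optimal at each of her private histories. Her beliefs must be the pointwise limit of those derived from a sequence of totally mixed profiles that converges to the equilibrium. An equilibrium is \emph{cooperative} if all players play $c$ in all periods on its path.

\begin{defn}[\citealp{K92}]
A cooperative equilibrium is \emph{globally stable} if, conditional on any history, each player's expected continuation payoff from period $t$ converges to $1$ as $t\to\infty$.
\end{defn}

We establish a stronger property.

\begin{defn}\label{def:rec}
A cooperative equilibrium \emph{recovers uniformly} if there are $C<\infty$ and $\lambda\in(0,1)$ such that, conditional on any history $h$ and for every $T$, the probability that anyone defects more than $T$ periods after the end of $h$ is at most $C\lambda^T$.
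\end{defn}

In both definitions the history is arbitrary. It may contain any number of deviations by any number of players.

\section{Global Stability of Cooperation}\label{sec:result}

\subsection{The Calendar}

Fix positive integers $\tau$, $P$, and $L$, and a much larger integer $K$. We divide the periods among $K$ \emph{tracks}. Behavior in a track will depend only on what has happened in that track.

Time proceeds in \emph{rounds}. In each round the tracks $1,\dots,K$ are served in turn, each with one period unless stated otherwise. The rounds of track $a$ are grouped into \emph{blocks}.
\begin{enumerate}
\item Block 0 consists of the first two rounds, and block 1 of the next $K+a$ rounds.
\item The rest of time is divided into cycles of $K$ rounds. In the first $P$ rounds of a cycle the track receives no periods (a \emph{pause}). The other $K-P$ rounds form a block. In the $\tau$-th round of this block the track receives $L+1$ consecutive periods (a \emph{burst}).
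\end{enumerate}
We call the periods of a block its \emph{dates}, and number them $1,2,\dots$. Thus the burst of a block $b\ge2$ occupies dates $\tau,\dots,\tau+L$. The \emph{deadline} is date $\theta=1$ in block 0, and date $\theta=\lfloor K/2\rfloor$ in every other block.

\subsection{Strategies and Beliefs}\label{sub:strat}

Fix a track. A \emph{mismatch} is a match in which the two actions differ. It is \emph{late} if it occurs after the deadline of its block.

\begin{defn}
Nobody is flagged in block 0. A player is \emph{flagged} in block $b+1$ if she took part in a late mismatch in block $b$. She is \emph{infected} at a given date if she is flagged in the current block, or if either side defected in one of her earlier matches in this block. Otherwise she is \emph{healthy}. The \emph{script} is to defect if and only if one is infected.
\end{defn}

We single out two kinds of departure from the script. Let $\rho=\lceil\log_2N\rceil$.

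\begin{defn}
A \emph{lapse} is either (i) a defection at the first date of block 0, or (ii) cooperation by an infected player in a block $b\ge1$, provided that the date is at most $\theta-\rho$ or that she has already taken part in a late mismatch in this block. A private history is \emph{regular} if all of the player's own departures from the script are lapses.
\end{defn}

An \emph{explanation} of Alice's private history is a history of the track that agrees with it, and in which every opponent's private history is regular. An explanation is \emph{minimal} if no other explanation has fewer lapses by opponents. Lemma \ref{lem:explain} shows that explanations always exist.

Alice's belief is the uniform distribution over the minimal explanations, independently across tracks. Her strategy is as follows. At a regular private history she follows the script. At any other she takes an optimal action for the problem of maximizing her payoff in the track, given her belief, against opponents who follow the script from then on. Ties are broken in favor of $c$.

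\subsection{Main Result}

\begin{thm}\label{thm:main}
For all $g,l>0$ there is $N_0$ with the following property. For every even $N\ge N_0$ there is $\underline\delta<1$ such that, for every $\delta\in(\underline\delta,1)$, the game has a symmetric cooperative sequential equilibrium in pure strategies that recovers uniformly. In particular, this equilibrium is globally stable. If $g\ge1$, one can take $N_0=22$.
\end{thm}

\begin{proof}[Sketch of Proof]
We choose $K$ so that the discount factor per round is close to a number $\beta$ at which, in the absence of pauses and bursts, a player would neither start a contagion nor slow one down. As $\delta\to1$ the blocks become very long relative to the players' horizon.

When everyone follows the script, the number of infected players is even. Mismatches therefore come in pairs, and a block starts either with no flagged players or with at least four. Starting from four infected players, the contagion can be completed in the last $\rho$ dates before the deadline, whatever Alice observes at these dates. Hence an unflagged player assigns a probability of at least $\xi$ to the event that nobody is flagged, where $\xi>0$ depends only on $N$. Since $\xi$ does not depend on $L$, a long enough burst makes her willing to cooperate.

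It remains to make punishment credible. Early in a block the burst is too remote to matter, and late in a block the pause makes the next block unimportant. Near the burst, Alice might gain by holding back if few opponents were infected. But few are infected at such a date only if infected opponents have repeatedly been matched with each other. In a large community this remains unlikely given any observations.

Finally, consider a block that begins after an arbitrary history. If nobody defects in its first quarter, then everyone becomes convinced that the community is healthy. Otherwise there is a positive probability that everyone is infected well before the deadline, in which case everyone cooperates from the next block on.
\end{proof}

\paragraph{Discussion of Theorem \ref{thm:main}}
\begin{enumerate}
\item \emph{Small communities.} The theorem does not cover $N<N_0$, whereas Ellison's equilibrium with public randomization exists for every population size. We use the bound $N\ge22$ to construct beliefs. When $g<1$ we need a larger $N$ to make punishment credible near a burst.

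\item \emph{Occasional mistakes.} Suppose that the players use our strategies, but that each action is reversed by mistake with an independent probability $\epsilon$. The probability that anyone defects in a given period is then at most $N(T+1)\epsilon+C\lambda^T$ for every $T$: either a mistake occurred in the last $T+1$ periods, or Definition \ref{def:rec} applies. This is $O(\epsilon\log(1/\epsilon))$ for a suitable $T$, uniformly over time. We do not claim that the strategies form an exact equilibrium of the game with mistakes.

\item \emph{Speed.} A cycle lasts about $K^2$ periods, and $K$ is of order $1/(1-\delta)$. Recovery is therefore slow, and we make no attempt to optimize it.
\end{enumerate}

\section{Related Literature}\label{sec:lit}

\paragraph{Contagious Equilibria}
The contagious strategy and the notion of global stability come from \citet{K92}. The closest paper to ours is \citet{E94}, from which we take two techniques. One is the division of the game into interleaved tracks, which lowers the effective discount factor. The other is the convexity argument that compares the incentive to start a contagion with the incentive to slow it (Lemmas \ref{lem:basic}(b) and \ref{lem:relay}(a) below are variants). In Ellison's equilibrium without public randomization, a track in which someone has defected is lost for good. Our deadlines, bursts, and pauses allow the track to be restored.

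\paragraph{Beliefs about the Spread of Defection}
\citet{DG19} use contagion in games other than the Prisoner's Dilemma. They make punishment credible by having players attribute a deviation to a very early mistake, so that they think the contagion is widespread. We use this idea as well. Our players must in addition be willing to stop punishing, which calls for a lower bound on the probability that the contagion is \emph{complete}. Without such a bound, doubts about who will restart could unravel the amnesty, much as they unravel coordination in \citet{R89}.

\paragraph{Other Forms of Community Enforcement}
\citet{D16} constructs forgiving equilibria, close to tit-for-tat, in a helping game. There the cost of helping does not depend on the partner's behavior, which corresponds to the borderline case $g=l$. \citet{DSW20} prove a folk theorem under anonymous random matching. Their players communicate through their actions on the equilibrium path, so that full cooperation is approximated rather than played. \citet{NP14} study the return to cooperation on a fixed network, and obtain it when the network is acyclic or the players do not discount.

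\section{Conclusion}\label{sec:concl}

A large community of patient strangers can sustain full cooperation, and can restore it after any breakdown, with nothing in common but a calendar. Two questions remain. One is whether the same is true in every small community. The other is whether the calendar, too, can be dispensed with.

\appendix

\section{Proofs}

Throughout, $N\ge22$ is even, and
\[
n=N-1,\quad p=\frac1n,\quad M=(1+g)\log_2N,\quad m=\Big\lceil\frac{2M}{g}\Big\rceil,\quad r=2\lceil\log_2m\rceil,\quad \kappa_0=\min\Big\{l,\frac g2\Big\}.
\]

\subsection{An Auxiliary Game}

In the \emph{grim game} Alice faces $n$ opponents, $x$ of whom are initially infected. An infected opponent defects forever. A healthy one cooperates, and becomes infected when his partner defects. Alice maximizes the sum of her payoffs at dates $s=0,1,\dots$, with weights $1=w_0\ge w_1\ge\dots\ge0$. Within a block, opponents who follow the script behave exactly in this way.

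Let $a_s(x)$ be the probability that Alice's partner at date $s$ is healthy if she always defects. For $\beta\in[0,1]$ let $V_\beta(x)=(1+g)\sum_{s\ge0}\beta^sa_s(x)$.

\begin{lem}\label{lem:basic}
In the grim game:
\begin{enumerate}
\item[(a)] If $x\ge1$, then no strategy earns more than $M$.
\item[(b)] The difference $a_s(x)-a_s(x+1)$ is nonnegative and nonincreasing in $x$.
\item[(c)] For $2\le y<n$ we have $V_1(y)-V_1(y+1)\le M/y$ and
\[
\beta\big(V_\beta(y)-V_\beta(y+1)\big)\le\tfrac12\big(1+g-(1-\beta)V_\beta(1)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x_s$ opponents be infected at date $s$, and let $Y_s\le x_s$ of them meet healthy opponents. Then $\log_2(x_{s+1}/x_s)\ge\log_2(1+Y_s/x_s)\ge Y_s/x_s$. Given the past, $Y_s/x_s$ has mean $(n-x_s)/n$, which is the probability that Alice's partner is healthy. Summing over $s$, she meets at most $\log_2n$ healthy partners in expectation. She earns at most $1+g$ against a healthy partner and at most $0$ against an infected one.

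(b) Let $B$ consist of Alice's partner at date $s$ and all players from whom a chain of matches, at increasing dates before $s$, leads to him. He is healthy if and only if $B$ contains neither Alice nor an initially infected opponent. Number the opponents $1,\dots,n$. By symmetry, $a_s(x)-a_s(x+1)$ is the probability that $B$ contains opponent $n$ but contains neither Alice nor any of $1,\dots,x$. This event shrinks as $x$ grows.

(c) By (a) and (b), $y\,(V_1(y)-V_1(y+1))\le V_1(1)\le M$. Next, conditioning on whether Alice meets the single infected opponent gives
\[
V_\beta(1)=p\beta V_\beta(1)+(1-p)\big(1+g+\beta V_\beta(3)\big).
\]
Since $1-p\beta\ge1-p$, this yields $\beta V_\beta(3)\ge V_\beta(1)-(1+g)$. By (b), $V_\beta(y)-V_\beta(y+1)\le\frac12(V_\beta(1)-V_\beta(3))$, and the second inequality follows.
\end{proof}

The function $1/(1-\beta)-V_\beta(0)$ is continuous, equals $-g$ at $\beta=0$, and tends to infinity as $\beta\to1$. From now on we fix $\beta\in(0,1)$ at which it equals $g$, and write $V=V_\beta$ and $W=1/(1-\beta)$. Since $V(0)=1+g+\beta V(1)$,
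\begin{equation}\label{eq:beta}
V(0)=W-g,\qquad V(1)=W-2g/\beta .
\end{equation}
We assume that either $g\ge1$ or
\begin{equation}\label{eq:large}
\beta\ge\tfrac23\qquad\text{and}\qquad 32\,m^4(M+\kappa_0)\le\kappa_0N .
\end{equation}
Condition \eqref{eq:large} holds for all large $N$, and this defines $N_0$. Indeed, $m$ and $M$ are $O(\log N)$. Moreover $a_s(0)\ge1-2^s/n$, so as $N\to\infty$ the function above converges to $-g/(1-\beta)$ uniformly on $[0,\frac23]$, and eventually does not take the value $g$ there.

By \eqref{eq:beta}, the last bound in Lemma \ref{lem:basic}(c) equals $g(2-\beta)/(2\beta)$. It is also at most $(1+g)/2$. Under either assumption, therefore,
\begin{equation}\label{eq:relay}
\beta\big(V(y)-V(y+1)\big)\le g\qquad\text{for all }2\le y<n.
\end{equation}
We call the weights \emph{geometric} if $w_s=\beta^s$ up to some horizon, possibly infinite, and $w_s=0$ afterwards.

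\begin{lem}\label{lem:relay}
Consider the grim game with $x\ge1$ and summable weights. Always defecting is optimal, and every strategy that starts by cooperating earns less,
\begin{enumerate}
\item[(a)] by at least $pl$, if the weights are geometric or if $g\ge1$;
\item[(b)] by at least $\kappa_0$, if $x\ge m$.
\end{enumerate}
\end{lem}

\begin{proof}
We may let Alice observe the number of infected opponents. The hypotheses are preserved over time when the weights are renormalized, so it suffices to consider a single cooperation followed by permanent defection. If the partner is infected, which has probability at least $p$, Alice loses $l$ and the future is unaffected. If he is healthy, she loses $g$, and the next date starts with $y$ rather than $y+1$ infected opponents. Here $y\ge\max\{x,2\}$, because a lone infected opponent who does not meet Alice infects someone. Her future gain is
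\[
(1+g)\sum_{s\ge1}w_s\big(a_{s-1}(y)-a_{s-1}(y+1)\big).
\]
With geometric weights this is at most $g$, by \eqref{eq:relay}. With any weights it is at most $V_1(y)-V_1(y+1)\le\min\{(1+g)/2,\,M/y\}$. The last expression is at most $g$ if $g\ge1$, and at most $g/2$ if $x\ge m$.
\end{proof}

The next lemma says that no observation can convince Alice that the contagion is still small.

\begin{lem}\label{lem:spread}
Assume \eqref{eq:large}, and consider the grim game with $2\le x<m$. Fix Alice's actions at the first $r$ dates. Every sequence of her partners' actions at these dates has positive probability. Conditional on it, the probability that fewer than $m$ opponents are infected after these dates is at most $\eta=16m^4/N$.
\end{lem}

\begin{proof}
Let $k=r/2$, and suppose that the sequence contains $j$ defections. The quantity $x_s+1$ at most doubles at each date, so it stays below $2^rm\le4m^3\le n/2$. At each date the partner is thus healthy with probability at least $1/2$ and infected with probability at least $1/n$. The sequence has probability at least $2^{-r}n^{-j}$.

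Call a date \emph{slow} if two infected opponents meet each other. At any other date at least $x_s-1$ infected opponents meet healthy ones, so $x_s-1$ at least doubles. As $2^k\ge m$, ending with fewer than $m$ infected opponents requires at least $k$ slow dates. While $x_s<m$, Alice's partner is infected with probability at most $m/n$. Given her partner, the date is slow with probability at most $\binom m2/(N-3)\le m^2/N$. Summing over the sets of $k$ dates, the probability of observing the sequence and ending below $m$ is at most $2^r(m/n)^j(m^2/N)^k$. The conditional probability is therefore at most $(4m)^r(m^2/N)^k=\eta^k\le\eta$.
\end{proof}

\subsection{Choice of Parameters}\label{sub:par}

Let $\kappa=\min\{pl,\kappa_0/2\}$, and let $\xi$ be the probability of any given sequence of $\rho$ matchings. Choose $\tau>r$ and $P$ such that
\begin{equation}\label{eq:tau}
\beta^{\tau-r}M\le\frac\kappa2,\qquad (1-p)^\tau(M+l+g)\le\frac{\xi g}8,\qquad \beta^P(M+l)\le\frac\kappa8 .
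\end{equation}
Then choose $L$ such that $H=2g(1-\beta)\beta^\tau L$ satisfies
\begin{equation}\label{eq:L}
\xi H\ge M+l,\qquad \beta^PH\ge\frac{1+l}{1-\beta}.
\end{equation}
Put $Z=(1+g+l)(L+1)/(1-\beta)$ and $\xi'=\kappa/(8(Z+\kappa))$. None of these numbers depends on $\delta$.

Finally, let $K=\lceil\log\beta/\log\delta\rceil$, so that $K\to\infty$ and $\delta^K\to\beta$ as $\delta\to1$. We write $o(1)$ for terms that vanish in this limit, uniformly over tracks, histories, and strategies. All statements below are for $\delta$ sufficiently close to one. In particular, in blocks $b\ge1$ we have $\tau+L<\lceil K/4\rceil\le\theta-2\rho$, and at least $K/3$ rounds follow the deadline.

We measure payoffs in a track as sums in which the current date has weight one. The \emph{ideal weight} of a date $j$ rounds ahead is $\beta^j$. The cycles of different tracks start at different rounds modulo $K$. Hence in any round at most $P$ tracks pause and at most one has a burst. A date $j$ rounds ahead is therefore $jK$ periods ahead, up to an error of at most $(j+1)(P+L)$. Each round contains at most $L+1$ dates of the track. It follows that the absolute differences between the true and the ideal weights sum to $o(1)$.

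We use ideal weights until Section \ref{sub:final}. With these weights, two payoff streams differ by at most $Z$, and dates at least $K/3$ rounds ahead contribute $o(1)$.

\subsection{Beliefs}

\begin{lem}\label{lem:explain}
Every private history $h$ of Alice in a track, regular or not, has an explanation.
\end{lem}

\begin{proof}
We construct one in which each block $b\ge1$ starts with between two and seven flagged opponents. At each date we choose Alice's partner. Unless stated otherwise, the remaining $N-2$ opponents follow the script, and are matched with no mismatch if an even number of them are infected and with one mismatch if not. As long as Alice keeps the same partner, at most one such mismatch occurs in total.

Consider a block $b\ge1$. Up to date $\theta-\rho$, Alice keeps one flagged partner, who plays as $h$ requires. His departures from the script are lapses. After these dates at most eight opponents are infected.

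At each of the next $\rho$ dates, Alice meets an infected or a healthy opponent, as $h$ requires, and he follows the script. Each date adds at most two infected opponents. At least $n-8-2\rho\ge3$ opponents remain healthy, because $N\ge22$.

At date $\theta+1$ we choose her partner in the same way. At least one of the remaining opponents is infected, and we arrange one or two mismatches among them, according to parity. For the rest of the block Alice keeps as her partner a participant in one of these late mismatches, and he plays as $h$ requires. Again his departures are lapses. At least two and at most $4+1+2=7$ opponents are flagged in the next block.

At the first date of block 0, Alice's partner plays as $h$ requires and one opponent in another match defects. We treat the second date like date $\theta+1$ above.
\end{proof}

\begin{lem}\label{lem:consistent}
The beliefs of Section \ref{sub:strat} are consistent with the strategy profile.
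\end{lem}

\begin{proof}
Let each player take the action that is not prescribed with probability $\epsilon$ if her private history in the track is regular and the action is a lapse, and with probability $e^{-1/\epsilon}$ otherwise. The tracks are then independent. All sequences of matchings are equally likely. Hence, up to a factor common to all histories that agree with Alice's private history, an explanation with $j$ lapses by opponents has probability asymptotic to $\epsilon^j$, and any other history has probability at most $e^{-1/\epsilon}$. By Lemma \ref{lem:explain}, the conditional distribution converges to the uniform distribution on minimal explanations.
\end{proof}

The definition of the beliefs has the following immediate consequence.
\begin{quote}
$(\ast)$ Fix an initial segment of a minimal explanation of $h$. Suppose that it can be extended to an explanation of $h$ with no further lapses by opponents. Then, conditional on the segment, Alice's belief is obtained by letting the opponents follow the script from there on and conditioning on $h$.
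\end{quote}

We also use a \emph{parity rule}. The number of mismatches at a date has the same parity as the number of defectors. If everyone follows the script, each mismatch adds one infected player, and so the number of infected players after the date is even.

\begin{lem}\label{lem:four}
Suppose that Alice's history is regular and that she has become infected, or is flagged, in block $b\ge1$. Then in every explanation at least four players are flagged in block $b$.
\end{lem}

\begin{proof}
All private histories in the explanation are regular. If nobody were flagged, nobody would defect in block $b$. Hence block $b-1$ contains a late mismatch. Consider the first date with such a mismatch. If $b-1\ge1$, no lapse is available from date $\theta$ through that date, so the number of defectors at that date is even by the parity rule. If $b-1=0$ the same is true, because the first date infects players in pairs. Thus there are at least two mismatches at that date.
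\end{proof}

Let $q_t$ be the probability that Alice assigns, at date $t$ of a block, to the event that no opponent is infected. The next lemma is the key to the amnesty.

\begin{lem}\label{lem:restart}
Suppose that in block $b\ge1$ Alice follows the script from date $\theta-\rho+1$ on, has no late mismatch, and ends the block infected. Suppose also that either her history is regular, or all her matches from date $\theta-\rho+1$ on end in mutual defection. Then $q_1\ge\xi$ in block $b+1$.
\end{lem}

\begin{proof}
Alice is infected by the end of date $\theta$ and meets only defectors afterwards. Call the dates $\theta-\rho+1,\dots,\theta$ the \emph{window}. In every explanation all players follow the script in the window. Condition on the segment of a minimal explanation that precedes the window, and let $z$ players, counting Alice, be infected at its end. In the regular case $z\ge4$ by Lemma \ref{lem:four}. In the other case Alice and her next partner are infected, so $z\ge2$.

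If $z=2$, Alice must meet the only infected opponent at every remaining date, and nobody is flagged in the next block. So let $z\ge3$. We show that some sequence of matchings in the window agrees with her observations and infects everyone.

Write $z_t$ and $u_t=N-z_t$ for the numbers of infected and healthy players after date $t$. Let $R_t$ be twice the number of Alice's mismatches at dates $t+1,\dots,\theta$. Take any explanation that extends the segment, and keep its matching at the first date of the window. After this date $z_t$ is even and at least four. Moreover $u_t\ge R_t$, because in that explanation every later date of the window with a mismatch has at least two.

At each later date $t$ of the window, choose a matching with exactly
\[
j_t=\min\{z_{t-1}-2,\;u_{t-1}-R_t\}
\]
mismatches. This number is even and nonnegative, and it preserves $u_t\ge R_t$. The matching can be chosen to agree with Alice's observation:
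\begin{itemize}
\item If she has a mismatch, then $R_t=R_{t-1}-2$, so $j_t\ge2$.
\item If she has a mutual defection, we use that $z_{t-1}-j_t\ge2$ infected players are matched among themselves.
\item If she has a mutual cooperation, she is infected later in the window. Then $u_{t-1}-j_t\ge R_t\ge2$ healthy players are matched among themselves.
\end{itemize}
At each of these $\rho-1$ dates, either $z_t-2=2(z_{t-1}-2)$ or $u_t=R_t$. The former cannot always hold, since it would give $z_\theta-2\ge2^\rho\ge N$. Once $u_t=R_t$ the equality persists, because $R_t-R_{t+1}\le2\le z_t-2$. Hence $u_\theta=R_\theta=0$.

After this window the script has everyone defect until the block ends. This agrees with Alice's observations whatever the matchings are, and it flags nobody. Thus $(\ast)$ applies. The window we constructed has probability $\xi$ and implies her observations, so its conditional probability is at least $\xi$. Averaging over the segments completes the proof.
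\end{proof}

\begin{lem}\label{lem:q}
\begin{enumerate}
\item[(a)] Suppose that $q_1>0$ in some block. As long as all of Alice's matches in the block end in mutual cooperation, $q_t$ is nondecreasing and $1-q_t\le(1-p)^{t-1}/q_1$. If this lasts for the whole block, then $q$ does not decrease at the start of the next block either.
\item[(b)] If Alice's history is regular and she is not flagged in block $b$, then $q_1=1$ if $b\le1$, and $q_1\ge\xi$ if $b\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $q_1>0$, her observations require no further lapses. She therefore updates by Bayes' rule on the assumption that the opponents follow the script. If no opponent is infected she surely meets a cooperator, and nobody becomes infected or flagged. Otherwise she meets a defector with probability at least $p$ at each date.

(b) The case $b=0$ is trivial. Let $b=1$. If her first match ended in mutual cooperation, so did her second, and the minimal explanations contain no defection. Otherwise her second match ended in mutual defection. The minimal explanations then have no defection outside her first match at date 1, and have her meet the same partner at date 2. In both cases nobody is flagged. For $b\ge2$ we use induction. If she was infected in block $b-1$, Lemma \ref{lem:restart} applies. If not, part (a) applies.
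\end{proof}

\subsection{Incentives}

In this subsection the opponents follow the script from the current date on. Let $\sigma^d$ be the strategy that defects until the current block ends and follows the script afterwards. For an infected player $\sigma^d$ is the script itself. Note that an infected player is always certain that some opponent is infected, namely her partner in the match that infected or flagged her.

\begin{lem}\label{lem:punish}
Every strategy that cooperates at the current date $t$ of block $b$ earns at least $\kappa/4$ less than $\sigma^d$ in each of the following cases.
\begin{enumerate}
\item[(a)] We have $b\ge2$ and $t\le r$, and payoffs are conditional on an explanation in which some opponent is infected.
\item[(b)] Alice is infected, and either $b=1$, or $b\ge2$ and $t>\tau+L$. In addition, if $t>\theta$, she has followed the script from date $\theta$ on or has had a late mismatch in this block.
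\item[(c)] Alice is infected and her history is regular.
\end{enumerate}
\end{lem}

\begin{proof}
We first take $b\ge1$. The rest of the current block is a grim game with $x\ge1$. We claim that cooperating loses at least $\kappa/2$ in it.

In case (b) the weights are geometric, and Lemma \ref{lem:relay} gives a loss of at least $\kappa$. In case (a) the same lemma gives a loss of at least $\kappa$ over dates $t,\dots,\tau$. At the remaining dates of the block the deviation earns at most $\beta^{\tau-r}M\le\kappa/2$, while $\sigma^d$ earns at least zero.

Case (c) is covered by these two unless $b\ge2$ and $r<t\le\tau+L$. If $g\ge1$ we again apply Lemma \ref{lem:relay}(a). Otherwise, condition on the segment of a minimal explanation that precedes date $t-r$. By Lemma \ref{lem:four}, at least three opponents are infected at its end. If at least $m$ are, the same holds at date $t$. If not, Lemma \ref{lem:spread} and $(\ast)$ show that at least $m$ are infected at date $t$ with probability at least $1-\eta$. By Lemmas \ref{lem:relay}(b) and \ref{lem:basic}(a), and by \eqref{eq:large}, the loss is at least
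\[
(1-\eta)\kappa_0-\eta M\ge\kappa_0/2\ge\kappa .
\]
This proves the claim.

We turn to the later blocks. If $t\le\theta$ they contribute $o(1)$. Let $t>\theta$. If Alice cooperates, then some opponent is flagged in block $b+1$. This is clear if a late mismatch has already occurred. Otherwise everyone has followed the script from date $\theta$ on, so the number of infected players is even. Her cooperation makes the number of defectors odd, which forces a mismatch. By Lemma \ref{lem:basic}(a), she then earns at most $\beta^PM$ in block $b+1$. Under $\sigma^d$ she earns at least $-\beta^Pl$ there, since the script lets her be exploited at most once in a block. The subsequent blocks contribute $o(1)$. By \eqref{eq:tau}, the total loss is at least $\kappa/2-\kappa/8-o(1)\ge\kappa/4$.

It remains to treat case (c) at the second date of block 0. Alice is certain that exactly one opponent is infected. If she defects and meets him, nobody is flagged, and the script earns $W+o(1)$ from the next date on, where $W>V(1)$. In every other event the opponents infected after this date are exactly those flagged in block 1, and so is Alice if she has defected. Block 1 then continues the grim game with geometric weights. By Lemma \ref{lem:relay}(a), cooperating loses at least $pl-o(1)\ge\kappa/4$.
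\end{proof}

\begin{lem}\label{lem:coop}
Suppose that all of Alice's earlier matches in block $b$ ended in mutual cooperation. Every strategy that defects at the current date $t$ earns at least $\xi g/4$ less than the script in each of the following cases:
\begin{enumerate}
\item[(a)] $q_1=1$;
\item[(b)] $b\ge2$ and $q_1\ge\xi$;
\item[(c)] $b\ge2$, $q_1\ge\xi'$, and $t>K/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $q_1>0$, Alice is not flagged, and so she is healthy.

\emph{Step 1: no opponent is infected.} The script then earns $1$ at every date. We show that defecting loses at least $g/2$, and at least $g/2+H$ if $b\ge2$ and $t\le\tau$.

Suppose first that the current date is not the first date of block 0. Then the opponents behave as in the grim game for at least $K/3$ rounds. If $t\le\theta$, this is because the block lasts that long. If $t>\theta$, it is because the opponents infected in the rest of the block are exactly those flagged in the next one. Up to $o(1)$, we may therefore evaluate the deviation in the grim game with $x=0$ and the ideal weights $w_s$.

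Let $e_s$ be Alice's expected payoff $s$ dates from now, minus one, and let $S_j=\sum_{s\ge j}\beta^{s-j}e_s$. By Lemma \ref{lem:relay}(a) and \eqref{eq:beta},
\[
S_0\le-g,\qquad -\frac{1+l}{1-\beta}\le S_j\le V(1)-W\le-2g\quad\text{for }j\ge1 .
\]
Since $e_j=S_j-\beta S_{j+1}$, her gain from deviating is
\[
\sum_{s\ge0}w_se_s=S_0+\sum_{j\ge1}(w_j-\beta w_{j-1})S_j .
\]
The coefficient of $S_j$ vanishes except within a burst and across a pause. A burst whose dates have weight $w$ contributes at most $-2g(1-\beta)Lw$. A pause that follows a date of weight $w$ contributes at most $w(1+l)/(1-\beta)$. The burst after this pause has weight $\beta^{P+\tau}w$, and so contributes at most $-\beta^PHw$. By \eqref{eq:L}, each pause and the following burst together contribute at most zero. Hence the gain is at most $-g$. If $b\ge2$ and $t\le\tau$, the burst of the current block is not paired with a pause, and it contributes at most $-H$.

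At the first date of block 0 the weights are geometric for at least $K$ rounds. The only difference from the grim game is that Alice is forgiven if she defects again at the second date and meets her victim. Her value from the next date on is then at most $W$, rather than $V(1)$. Thus the deviation earns at most
\[
V(0)+p\beta^2\big(W-V(1)\big)+o(1)=W-g+2p\beta g+o(1),
\]
and again she loses at least $g/2$.

\emph{Step 2: some opponent is infected.} In the current block the deviation earns at most $M$ and the script at least $-l$. The gain in later blocks is at most $Z$, and it is $o(1)$ if $t\le\theta$. If $t>\theta$, then $1-q_t=o(1)$ by Lemma \ref{lem:q}(a). In both cases the gain in later blocks, multiplied by $1-q_t$, is $o(1)$.

\emph{Step 3.} Case (a) follows from Step 1. In case (b) with $t\le\tau$, we have $q_t\ge\xi$, and by \eqref{eq:L} the loss is at least
\[
\xi(g/2+H)-(M+l)-o(1)\ge\xi g/4 .
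\]
In the remaining cases the loss is at least $g/2-(1-q_t)(M+l+g)-o(1)$. In case (b) with $t>\tau$, we have $1-q_t\le(1-p)^\tau/\xi$, so the middle term is at most $g/8$ by \eqref{eq:tau}. In case (c) it is $o(1)$. Either way the loss is at least $g/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (Global Stability)}\label{sub:final}

The margins in Lemmas \ref{lem:punish} and \ref{lem:coop} do not depend on $\delta$. By Section \ref{sub:par}, the comparisons remain strict under the true weights when $\delta$ is close to one. Fix such a $\delta$. The profile of Section \ref{sub:strat} is symmetric, pure, and cooperative, and its beliefs are consistent by Lemma \ref{lem:consistent}.

\paragraph{Sequential rationality}
Alice is always certain that her opponents' histories are regular. They therefore follow the script, and their histories remain regular whatever she does. The tracks are independent and her payoff is additive across them, so she faces a separate discounted decision problem in each. It suffices that she takes an optimal action for this problem at every private history.

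At histories that are not regular she does so by definition. At a regular history, following the script forever is strictly better than any strategy that departs from it at once. If she is infected this is Lemma \ref{lem:punish}(c). If she is healthy it follows from Lemmas \ref{lem:q}(b) and \ref{lem:coop}. Starting from a regular history, the first departure of any other strategy occurs at a regular history. Hence the script is optimal.

\paragraph{Uniform recovery}
Fix a track and an arbitrary history up to the start of a block $b\ge2$, and let everyone follow the equilibrium from then on. We show that, with probability at least $\xi$, nobody defects in the track after this block.

We start with two observations. First, if every player has $q_1\ge\xi$ at the start of a block $b'\ge2$, then everyone cooperates forever. This follows by induction from Lemmas \ref{lem:coop}(b) and \ref{lem:q}(a). Second, a player who cooperates at date 1 of block $b$ has $q_1\ge\xi'$. Otherwise, by Lemma \ref{lem:punish}(a), cooperating would lose at least $(1-q_1)\kappa/4-q_1Z\ge\kappa/8$ under the ideal weights, and hence a positive amount under the true ones.

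Let $T=\lceil K/4\rceil$. Suppose that nobody defects in the first $T$ dates of block $b$. By the second observation and Lemma \ref{lem:coop}(c), nobody defects in the rest of the block. By Lemma \ref{lem:q}(a), everyone starts the next block with $q_1\ge1-(1-p)^T/\xi'\ge\xi$, and the first observation applies.

Suppose instead that someone defects in the first $T$ dates. By Lemma \ref{lem:punish}(b), infected players defect at dates $T+1,\dots,\theta$. With probability at least $\xi$, each of the next $\rho$ matchings pairs as many infected players as possible with healthy ones. The number of infected players then at least doubles at each date until it reaches $N$, whatever the healthy players do. So everyone is infected after date $T+\rho\le\theta-\rho$. By Lemma \ref{lem:punish}(b) and induction on the date, everyone defects from then until the block ends. By Lemma \ref{lem:restart}, everyone starts the next block with $q_1\ge\xi$, and the first observation applies again.

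Consequently, after any history, the probability of a defection in a given track after $j$ further complete cycles is at most $(1-\xi)^j$. A cycle lasts at most $K(K+L)$ periods, and every track starts its first cycle within $2K+3$ rounds. Summing over the $K$ tracks gives constants $C$ and $\lambda$ as in Definition \ref{def:rec}. \qed

\end{document}
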